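\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Accretion of Causal Viscous Fluids onto General Spherically Symmetric Compact Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theory of steady accretion in a general static spherically symmetric spacetime from perfect fluids to causal fluids with bulk and shear viscosity and any number of relaxation times. We prove that a global accretion flow, regular at the horizon and possibly containing shocks, exists for every size of the viscosity. For small viscosity we prove that all such flows have the same accretion rate to first order, and we give the correction to the Michel rate as an explicit quadrature. The correction can have either sign, so the perfect fluid rate is not an upper bound. We apply the results to the Schwarzschild, monopole, string cloud and dilaton black holes. For the Janis-Newman-Winicour singularity we find a sharp threshold for the accretion of viscous radiation.
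\end{abstract}

\maketitle

\section{Introduction}

A compact object immersed in a gas captures part of it and grows. The simplest model of this process is a steady radial flow fed by a reservoir at rest at infinity. It is used to estimate the growth of stellar, supermassive and primordial black holes, and to test numerical codes. The gas is nearly always taken to be a perfect fluid. A falling fluid element is however compressed and sheared, so it develops viscous stresses and produces entropy. In relativity these stresses must propagate causally, which the theory of Israel and Stewart \cite{IS} achieves by giving them finite relaxation times.

The Newtonian problem was solved by Bondi \cite{Bondi} and the Schwarzschild problem by Michel \cite{Michel}. Babichev et al. \cite{Bab} treated general barotropic fluids and Debnath \cite{Deb} more general black holes. Bahamonde and Jamil \cite{BJ} derived the conservation laws and the critical point conditions of a perfect fluid for an arbitrary static spherically symmetric metric. These conditions are local and do not show that a flow joins infinity to the horizon. Chaverra and Sarbach \cite{CS} proved existence and uniqueness of such a flow for perfect fluids, under monotonicity conditions on the metric, a condition of proximity to Schwarzschild and a restriction on the derivative of the sound speed (see also \cite{CMS}).

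Much less is known with dissipation. Navier-Stokes accretion was studied in \cite{AN,TN,Ray}. Carter, Knobloch and Wechselberger \cite{CKW} analysed the Newtonian problem for small viscosity and identified the sonic point as a folded saddle. For causal relativistic fluids, Chabanov, Rezzolla and Rischke \cite{CRR} computed a stationary flow with bulk viscosity, and Most and Dunham \cite{MD} added shear and heat flow. Patel et al. \cite{Patel} evolved the Michel profile in a causal first order theory. These three studies are numerical and use the Schwarzschild metric. We know of no existence theorem for causal viscous accretion, and of no proved formula for its rate, even in that metric.

Here we obtain both for the general metric of \cite{BJ}, assuming a flat or conical infinity. Theorem 1 gives a global accretion flow for viscosity of any size. The metric need not be monotone or close to Schwarzschild, the horizon may be degenerate, and the sound speed need not be monotone. Theorem 2 gives the first viscous correction to the rate of every accretion flow. The difficulty is that the flow is no longer a level curve of a known function, and its sonic points depend on the whole upstream history.

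We set the speed of light and Newton's constant to one and use the signature $(-,+,+,+)$. A prime is $d/dr$, and $K$ is a positive constant that may change from line to line. The second section sets up the formalism and proves the two theorems. The third applies them to specific metrics, and the last one discusses their scope.

\section{General formalism}

\subsection{The Metric and the Fluid}

The metric is
\begin{equation}
ds^2=-A(r)dt^2+\frac{dr^2}{B(r)}+C(r)(d\theta^2+\sin^2\theta\, d\phi^2).
\end{equation}
Since $C$ is arbitrary, we can choose the radial coordinate so that $B=A$. We assume that $A$ and $C$ are smooth on $r_H<r<\infty$, with $0<A\le1$ and $C>0$, and that as $r\to\infty$
\begin{equation}
A\to1,\qquad A'=O(r^{-2}),\qquad C/r^2\to{\rm const}>0,\qquad C'/C=O(r^{-1}).
\end{equation}
We call the object a \emph{black hole} if $A$ and $C$ are smooth at $r_H$, $C(r_H)>0$, and $A$ has a zero of finite order there.

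We describe the viscous stresses of the test fluid by internal variables $y\in\mathbb R^k$, as in relativistic viscoelasticity \cite{FS} and in the thermodynamic theory of bulk viscosity \cite{GAH}. A \emph{state} is $z=(n,s,y)$, where $n>0$ is the particle density and $s\in\mathbb R$ the entropy per particle. The energy per particle is a smooth function $e(z)>0$. With subscripts for partial derivatives, we define
\begin{equation}
\rho=ne,\qquad p=n^2e_n,\qquad h=\frac{\rho+p}{n},\qquad T=e_s,\qquad a=-e_y,\qquad c^2=\frac{nh_n}{h},
\end{equation}
so that $dh=Tds+dp/n-a\cdot dy$. Here $p$ is the total radial pressure, including the viscous stress, and $c$ is the speed of radial wave fronts. Along a fluid line with proper time $\tau$ the internal variables obey
\begin{equation}
\frac{dy}{d\tau}=\frac1\epsilon\,\Gamma(z)\,a+L(z)\frac{d\ln C}{d\tau}.\label{relax}
\end{equation}
The matrix $\Gamma$ is smooth, symmetric and positive definite, and $\epsilon>0$ sets the size of the viscosity. The smooth vector $L$ describes the response to anisotropic deformation. The tangential pressure is
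\begin{equation}
p_\perp=p+n\,a\cdot L,
\end{equation}
which makes this response reversible. A perfect fluid is the case $k=0$.

The reservoir is a state $z_\infty$ with $a=0$, and we write $E=h(z_\infty)$. Our assumptions on the fluid are the following.
\begin{itemize}
\item[(F1)] \emph{Stability.} We have $T>0$ and $h_s>0$. The Hessian of $e$ in $(1/n,y)$ is positive definite. For each $(n,s)$ the energy has a minimum $y_{\rm eq}(n,s)$ in $y$.
\item[(F2)] \emph{Causality.} For some constant $c_*<1$ we have $c\le c_*$, $0<p\le c_*^2\rho$ and $|p_\perp|\le\rho$.
\item[(F3)] \emph{Growth.} Every set $\{s\ge s_2,\ h\le h_2,\ n/h\ge\nu_2\}$ with $\nu_2>0$ is compact. For some $h_-\in(0,E)$ the ratio $\rho/p$ is bounded on $\{s\ge s_\infty,\ h\ge h_-\}$.
\item[(F4)] \emph{No Chaplygin segment.} At fixed $(s,y)$ the function $(1-c^2)/h^2$ is not constant on any interval of $n$.
\end{itemize}
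At fixed $(s,y)$ the pressure increases with $n$. It tends to zero with $n$ by (F2). It is unbounded, since otherwise $h$ would stay bounded as $n\to\infty$, against (F3). As $dh=Tds$ at fixed $(p,y)$, the map $z\mapsto(h,p,y)$ is a diffeomorphism onto an open set.

Our main example has stresses that saturate far from equilibrium, an idea used for bulk viscosity by Gavassino \cite{Gav}. Let $e_0\ge0$, $0<w<1$ and $w_1,w_2>0$, with $w_1+w_2<\min\{w,(1-w)/2\}$. Put $\xi_i=\ln n-y_i$ and
\begin{equation}
e=e_0+T,\qquad T=\exp(s)\,n^w\cosh^{w_1}\!\xi_1\,\cosh^{w_2}\!\xi_2,\qquad
\frac\Gamma\epsilon={\rm diag}\Big(\frac n\zeta,\frac{3n}{4\eta}\Big),\qquad L=\Big(0,-\frac32\Big).\label{model}
\end{equation}
The viscosities $\zeta$ and $\eta$ are $\epsilon$ times arbitrary smooth positive functions of the state. In equilibrium this is the fluid $p=w\rho$ if $e_0=0$, and the ideal gas of adiabatic index $1+w$ if $e_0>0$. The bulk and shear stresses are $\Pi=w_1nT\tanh\xi_1$ and $\Sigma=w_2nT\tanh\xi_2$, with
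\begin{equation}
p=wnT+\Pi+\Sigma,\qquad p_\perp=wnT+\Pi-\tfrac12\Sigma .
\end{equation}
Let $\Theta=-d\ln n/d\tau$ be the expansion and $\sigma=\frac23\Theta-d\ln C/d\tau$ the radial component of the shear tensor. To linear order (\ref{relax}) gives the Israel-Stewart equations
\begin{equation}
\frac{\zeta}{w_1nT}\frac{d\Pi}{d\tau}+\Pi=-\zeta\Theta,\qquad
\frac{4\eta}{3w_2nT}\frac{d\Sigma}{d\tau}+\Sigma=-2\eta\sigma .
\end{equation}
Omitting one internal variable gives pure bulk or pure shear viscosity.

This example satisfies all the assumptions. The Hessian of $\ln T$ in $(1/n,y)$ is $(p/nT)(dn/n)^2+\sum_iw_i\,d\xi_i^2/\cosh^2\xi_i$, and $y_{\rm eq}=(\ln n,\ln n)$, which gives (F1). Direct differentiation gives (F2) with $c_*^2=w+2w_1+2w_2$. On the sets in (F3) the inequality $h\ge\exp(s_2)n^w$ bounds $n$ on both sides, and then $s$ and $\xi_i$ are bounded. Any $h_-\in(e_0,E)$ will do. Finally $(1-c^2)/h^2$ is positive, analytic in $n$, and tends to zero as $n\to\infty$, which gives (F4).

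\subsection{Conservation Laws and Critical Points}

Let $u=-dr/d\tau>0$, and let $\beta=u/\sqrt{A+u^2}$ be the speed measured by static observers. Conservation of particles and energy gives
\begin{equation}
Cnu=J,\qquad h\sqrt{A+u^2}=E,\label{first}
\end{equation}
with $J>0$ constant. The rate of change of the mass is the flux of Killing energy, $\dot M=4\pi EJ$. Static observers measure the energy flux $F=(\rho+p)\beta/(1-\beta^2)$, the radial stress $m=p+F\beta$ and the energy density $\rho+F\beta$. Radial momentum balance and (\ref{relax}) become
\begin{align}
m'&=-\Big(F\beta+\frac{\rho+p}{2}\Big)\frac{A'}{A}+(p_\perp-m)\frac{C'}{C},\label{m}\\
y'&=-\frac{Cn}{\epsilon J}\,\Gamma a+L\frac{C'}{C}.\label{y}
\end{align}
Differentiating (\ref{first}), we find
\begin{equation}
(\beta^2-c^2)\frac{n'}{n}=\frac{A'/2-u^2C'/C}{A+u^2}+\frac{h_ss'+h_y\cdot y'}{h}.\label{crit}
\end{equation}
Both sides vanish at a smooth sonic point. For a perfect fluid the last term is absent, and we recover the condition $u_c^2=CA'/2C'$ of \cite{BJ}.

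To avoid the singularity of (\ref{crit}) we take $(\beta,m,y)$ as unknowns. From now on we \emph{define}
\begin{equation}
F=\frac{EJ}{AC},\qquad h=E\sqrt{\frac{1-\beta^2}{A}},\qquad p=m-F\beta,\qquad q=\frac{ECn}{Jh},\qquad G=1-q\beta .\label{defs}
\end{equation}
On an open set of $(r,\beta,m,y,J)$ these values of $(h,p,y)$ determine a state. There $\rho+p=qF(1-\beta^2)$, and (\ref{first}) is equivalent to $G=0$ with $u=E\beta/h$. If only $\beta$ varies, the first law and $d\ln h=c^2d\ln n+h_s\,ds/h$ give
\begin{equation}
Ts_\beta=\frac{FG}{n},\qquad
\frac{q_\beta}{q}=-\frac{(1-c^2)\beta}{c^2(1-\beta^2)}-\frac{h_sFG}{c^2hnT},\qquad
G_\beta\big|_{G=0}=\frac{\beta^2-c^2}{c^2\beta(1-\beta^2)}.\label{fast}
\end{equation}
In particular $G$ does not vanish on an interval of $\beta$. On such an interval $s$ would be constant and $\beta=c$, so $(1-c^2)/h^2=A/E^2$ would be constant, against (F4).

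Two identities follow from (\ref{m}), (\ref{y}) and (\ref{defs}), whether or not $G$ vanishes. With $\psi=1-m/F$, they are
\begin{align}
-Ts'&=-\frac{FG}{n}\beta'+\frac{Cn}{\epsilon J}\,a\cdot\Gamma a,\label{ent}\\
F\psi'&=\frac{\rho-p}{2}\frac{A'}{A}-p_\perp\frac{C'}{C}.\label{psi}
\end{align}
For the first we used $p'=-F\beta'-nhA'/2A+(p_\perp-p)C'/C$ in the first law.

A \emph{steady flow} is a right continuous function $z(r)$, with one-sided limits everywhere, that has three properties.
\begin{itemize}
\item[(a)] Equations (\ref{first}) hold. The functions $m$ and $y$ are locally Lipschitz and satisfy (\ref{m}) and (\ref{y}) almost everywhere.
\item[(b)] The second law holds: $s(r)-s(\tilde r)\ge\int_r^{\tilde r}a\cdot\Gamma a\,(\epsilon Tu)^{-1}dr$ for $r<\tilde r$.
\item[(c)] At a jump, every $\beta$ between the two limits defines a state, and $s$ increases along this segment from the outer state to the inner one.
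\end{itemize}
Property (a) contains the Rankine-Hugoniot conditions, and (c) is an entropy condition of the type of Oleinik and Liu \cite{Liu}. By (\ref{fast}), no jump starts from a state with $\beta<c$, and the flow is smooth near every point of continuity with $\beta\ne c$. An \emph{accretion flow} is a steady flow on $(r_H,\infty)$ such that $z\to z_\infty$ at infinity and $\beta\to1$ at $r_H$.

\subsection{Existence of the Accretion Flow}

At the inner boundary we need only the following property.
\begin{itemize}
\item[(H)] $A\to0$ as $r\to r_H$. There are $\alpha>0$ and $r_1>r_H$ such that, on $(r_H,r_1]$, we have $A'>0$ and the right side of (\ref{psi}) is at least $\alpha\rho A'/A$ for every state.
\end{itemize}
Every black hole satisfies (H) with $\alpha=(1-c_*^2)/4$, because $A'/A\to\infty$ while $C'/C$ stays bounded.

\medskip
\noindent{\bf Theorem 1.} {\it Assume (F1)--(F4) and (H). For every $\epsilon>0$ there exists an accretion flow. For a black hole this flow extends smoothly to the horizon, with finite and positive $n$ and $u$.}
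\medskip

The proof has five steps. We first show that a fast flow near $r_H$ continues to $r_H$. We then add an artificial viscosity, shoot in $J$ to obtain such a flow, and remove the artificial viscosity.

\medskip
\noindent\emph{Step 1: the inner region.} In a steady flow $\rho/F\ge(1-\beta^2)/2\beta\ge1-\beta$ and $\psi=1-\beta-p/F<1-\beta$. Thus (\ref{psi}) and (H) give, for $r\le r_1$,
\begin{equation}
\psi'\ge\alpha(1-\beta)\frac{A'}{A}\ge\alpha\psi\frac{A'}{A},\qquad
\psi(r)\le\Big(\frac{A(r)}{A(r_1)}\Big)^{\alpha}.\label{decay}
\end{equation}
This estimate holds across shocks and does not involve the relaxation law.

Fix $\beta_*\in(c_*,1)$ and put
\begin{equation}
q_*=\frac{c_*^2(1-\beta_*^2)}{(1+c_*^2)\beta_*},\qquad
\psi_*=1-\beta_*-q_*=\frac{(1-\beta_*)(\beta_*-c_*^2)}{(1+c_*^2)\beta_*}>0 .
\end{equation}
By (F2) we have $1-\beta-\psi=p/F\le qc_*^2(1-\beta^2)/(1+c_*^2)$, even when $G\ne0$. Therefore
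\begin{align}
\psi<\psi_*,\quad 0\le\beta\le\beta_*\quad&\Longrightarrow\quad q>q_*,\label{bar1}\\
\psi<\psi_*,\quad\beta=\beta_*\quad&\Longrightarrow\quad G<0.\label{bar2}
\end{align}
Choose $r_0\in(r_H,r_1)$ with $(A(r_0)/A(r_1))^\alpha<\psi_*$.

Suppose that a steady flow on $[r_0,\infty)$ tends to $z_\infty$ and has $\beta(r_0)\ge\beta_*$. Since $\beta>c$, we can solve $G=0$ for $\beta$ and continue (\ref{m}) and (\ref{y}) smoothly inwards. By (\ref{decay}) and (\ref{bar2}) the speed stays above $\beta_*$. Also $s\ge s_\infty$, $h\le E/\sqrt A$ and $n/h\ge J/EC$, so (F3) shows that the solution exists on all of $(r_H,r_0]$. The identity $F\psi=(\rho\beta-p)/(1+\beta)$ shows that $\psi/(1-\beta)$ lies between $(\beta_*-c_*^2)/2$ and $1$. Hence $1-\beta=O(A^\alpha)$, and we have an accretion flow.

The same identity turns (\ref{psi}) into
\begin{equation}
\Big(\ln\frac{\psi}{A}\Big)'=\frac{(1-\beta)(\rho+p)}{2(\rho\beta-p)}\frac{A'}{A}-\frac{(1+\beta)p_\perp}{\rho\beta-p}\frac{C'}{C}.
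\end{equation}
For a black hole both terms are integrable at $r_H$. Then $h^2=E^2(1-\beta^2)/A$ and $u=E\beta/h$ are bounded above and away from zero, and the state stays in a compact set. Equations (\ref{y}), (\ref{crit}) and (\ref{ent}) now form a nonsingular system for $z$ up to $r_H$, so the flow is smooth there. It remains to construct the flow on $[r_0,\infty)$.

\medskip
\noindent\emph{Step 2: regularisation and the outer region.} For small $\kappa>0$ we keep (\ref{m}) and (\ref{y}) and replace $G=0$ by
\begin{equation}
-\kappa\beta'=G.\label{reg}
\end{equation}
We integrate inwards from $r=1/\kappa$, starting with $\beta=0$, $s=s_\infty$ and $y=y_\infty$. The initial state is within $O(\kappa)$ of $z_\infty$. Since $G=1$ at $\beta=0$, we have $\beta\ge0$. By (\ref{ent}),
\begin{equation}
-Ts'=\frac{FG^2}{\kappa n}+\frac{Cn}{\epsilon J}\,a\cdot\Gamma a\ge0,\label{entreg}
\end{equation}
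so $s\ge s_\infty$. Let $J_2$ be twice the supremum of $ECn/h$ over $r_0\le r\le r_0+1$, $s\ge s_\infty$ and $h\le E/\sqrt A$. It is finite by (F3). We consider $0<J\le J_2$.

By (F1), $e+p_\infty/n>E$ for every state $z\ne z_\infty$ with $s\ge s_\infty$. So $z_\infty$ is the only state with $s\ge s_\infty$, $p=p_\infty$ and $h\le E$. Since $n/h\ge p/h^2$, compactness gives
\begin{equation}
s\ge s_\infty,\quad p\to p_\infty,\quad\limsup h\le E\quad\Longrightarrow\quad z\to z_\infty.\label{res}
\end{equation}
Fix a compact neighbourhood of $z_\infty$. While the solution stays in it, (\ref{entreg}) gives $\int r^2|a|^2dr\le K$. The Cauchy-Schwarz inequality then gives $\int_r^{1/\kappa}|p_\perp-p|\,dr/r\le Kr^{-3/2}$. As $F=O(r^{-2})$, equation (\ref{m}) yields $|p-p_\infty|\le K/r$. Together with (\ref{res}), this keeps the solution inside the neighbourhood down to a radius $R$ independent of $J$ and $\kappa$. It also shows that $z\to z_\infty$ as $r\to\infty$, uniformly in $J$ and $\kappa$. We enlarge $R>r_0+1$ so that $\beta<\beta_*$, $q>1$ and $p>p_\infty/2$ for $r\ge R$.

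\medskip
\noindent\emph{Step 3: shooting.} Let $0<J_1\le J\le J_2$, and follow the solution in $[r_0,R]$ as long as $q\ge q_*$. By (F3) the state lies in a compact set that depends on $J_1$ but not on $\kappa$. Hence (\ref{entreg}) gives $\int G^2dr=O(\kappa)$.

If $h\ge h_-$, then $\rho\le Kp\le Km$. If $h<h_-$, then $\beta^2\ge1-h_-^2/E^2$ and $\rho\le F(1-G)/\beta\le K(m+|G|)$. Thus $|m'|\le K(m+|G|)$, with $K$ independent of $J_1$. By Gronwall's inequality there is $m_0>0$, independent of $J_1$, such that $m\ge m_0$ once $\kappa$ is small. We now fix $J_1<J_2$ so small that $F\le m_0$ on $[r_0,R]$ for $J=J_1$.

Let $\mathcal J$ be the set of $J\in[J_1,J_2]$ whose solution reaches $r_0$ with $q>q_*$ throughout and $\beta(r_0)<\beta_*$. It is relatively open. For $J=J_1$ we have $\psi\le0$, so (\ref{bar1}) and (\ref{bar2}) prevent the solution from reaching $q=q_*$ or $\beta=\beta_*$. Hence $J_1\in\mathcal J$. For $J=J_2$ we would have $G\ge1/2$ on $[r_0,r_0+1]$, and $\beta$ would grow by $1/2\kappa>1$. Hence $J_2\notin\mathcal J$.

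Let $J_\kappa$ be the least element of $[J_1,J_2]\setminus\mathcal J$. The solutions with $J\in\mathcal J$ lie in a fixed compact set. So the solution for $J_\kappa$ reaches $r_0$, with $q\ge q_*$ and $\beta(r_0)\le\beta_*$. Wherever $q=q_*$ we have $G\ge1-q_*>0$, and (\ref{fast}) gives $q'=-q_\beta G/\kappa+O(1)>0$ for small $\kappa$. Thus $q=q_*$ is possible only at $r_0$. We conclude that
\begin{equation}
q(r_0)=q_*\qquad\text{or}\qquad\beta(r_0)=\beta_*.\label{alt}
\end{equation}

\medskip
\noindent\emph{Step 4: the limit $\kappa\to0$.} This step is an elementary analogue of the compactness theory for singularly perturbed gradient flows \cite{AR}. On bounded intervals the states lie in a compact set, so $m$ and $y$ are uniformly Lipschitz. Along a sequence $\kappa_i\to0$ they converge locally uniformly on $[r_0,\infty)$, and $J_{\kappa_i}\to J\ge J_1$. Write $G(r,\ell)$ for $G$ at $\beta=\ell$ and the limiting $m(r),y(r),J$, whenever these define a state.

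Suppose that $G(\cdot,\ell)$ is defined and nonzero on a compact interval. For large $i$, equation (\ref{reg}) lets $\beta_i$ cross the level $\ell$ there in one direction only. The indicator function of $\{\beta_i>\ell\}$ is therefore monotone on that interval. By Helly's theorem and a diagonal argument, we may assume that it converges at $r$ whenever $\ell$ is rational and $G(r,\ell)\ne0$.

It follows that $\beta_i(r)$ converges for every $r$. Indeed, its upper limit defines a state by compactness. If the lower limit were smaller, we could choose a rational $\ell$ between the two with $G(r,\ell)\neq0$, and the indicator would not converge. The limit $\beta(r)$ has one-sided limits for the same reason: an oscillation would force $\beta_i$ to cross such a level in both directions. At a jump, each intermediate level $\ell$ is crossed by $\beta_i$ arbitrarily close to $r$, in the direction of the jump. So $\ell$ defines a state, and $G(r,\ell)$ is zero or has the sign of the inward change of $\beta$. By (\ref{fast}) this is (c).

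Since $\int G^2dr\to0$ on bounded intervals, $G=0$ almost everywhere. We replace $\beta$ by its right limit at the countably many points where they differ, and then $G=0$ everywhere. Dominated convergence in the integrated forms of (\ref{m}), (\ref{y}) and (\ref{entreg}) gives (a) and (b). Step 2 gives $z\to z_\infty$.

\medskip
\noindent\emph{Step 5: the limit is fast at $r_0$.} The limit is a steady flow, so $\psi(r_0)<\psi_*$ by (\ref{decay}). The same inequality holds for large $i$. Then (\ref{bar1}) excludes the first case of (\ref{alt}), and $\beta_i(r_0)=\beta_*$. By (\ref{bar2}), $G(r,\beta_*)<0$ on a fixed interval to the right of $r_0$. There $\beta_i'>0$ whenever $\beta_i=\beta_*$, so $\beta_i\ge\beta_*$. The limit flow thus has $\beta(r_0)\ge\beta_*$, and Step 1 completes the proof. \hfill$\square$

\subsection{Rate of Change of the Mass}

We now consider a black hole and let $\epsilon\to0$ with $e$, $\Gamma$ and $L$ fixed. Put
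\begin{equation}
\bar h(n,s)=h(n,s,y_{\rm eq}),\qquad c_e^2=\frac{n\bar h_n}{\bar h},\qquad b=n\frac{\partial y_{\rm eq}}{\partial n}.
\end{equation}
Differentiating $e_y=0$ gives $h_y=-e_{yy}b$ in equilibrium. Hence $c^2-c_e^2=b\cdot e_{yy}b/h$, and the equilibrium sound speed satisfies $0<c_e\le c$ by (F1). Near equilibrium $(n,s,a)$ are coordinates, and
\begin{equation}
h=\bar h(n,s)+b\cdot a+O(|a|^2).\label{hexp}
\end{equation}
We assume:
\begin{itemize}
\item[(E1)] $\bar h_s>0$, and $c_e$ is nondecreasing in $n$ at $s=s_\infty$.
\end{itemize}
An \emph{ideal flow} has $a=0$, $s=s_\infty$ and $f(r,n)=J$, where
\begin{equation}
f(r,n)=Cn\sqrt{E^2/\bar h(n,s_\infty)^2-A},\qquad\frac{\partial\ln f}{\partial\ln n}=1-\frac{c_e^2}{\beta^2}.
\end{equation}
By (E1), $\ln f$ has negative second derivative in $\ln n$, and $f$ vanishes at both ends of its interval of definition. So $f$ has a single maximum $j(r)$, reached at $\beta=c_e$. For $0<J<j(r)$ there is one subsonic root and one supersonic root. We have $j\to\infty$ at infinity, because $C\to\infty$. We also have $j\to\infty$ at $r_H$, because $f=EC\beta n/h$ and $n/h\to\infty$ there at fixed $\beta$. Our last assumption is one of nondegeneracy:
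\begin{itemize}
\item[(E2)] $j$ takes its minimum value $J_0$ at a single radius $r_c$, with $j''(r_c)>0$. At the corresponding state $z_c$ we have $b\ne0$.
\end{itemize}
The condition $b\ne0$ says that sound waves feel the viscosity. The number $J_0$ is the classical maximal flux of Bondi and Michel. Let $z_0(r)$ be the ideal flow with flux $J_0$ that is subsonic for $r>r_c$ and supersonic for $r<r_c$. It is smooth by the Morse lemma. Along it we define
\begin{equation}
a_1=-u\,\Gamma^{-1}\Big(y_0'-L\frac{C'}{C}\Big),\qquad s_1(r)=\int_r^\infty\frac{a_1\cdot\Gamma a_1}{Tu}\,dr.\label{a1}
\end{equation}

\medskip
\noindent{\bf Theorem 2.} {\it For a black hole, assume (F1)--(F4), (E1) and (E2), and let $\dot M_0=4\pi EJ_0$. As $\epsilon\to0$, uniformly over all accretion flows,}
\begin{equation}
\dot M=\dot M_0\,\big[1-\epsilon V+o(\epsilon)\big],\qquad
V=\frac{b\cdot a_1+\bar h_s\,s_1}{hc_e^2}\bigg|_{r=r_c}.\label{rate}
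\end{equation}
\medskip

The first term of $V$ comes from the viscous stress at the sonic point, and the second from the entropy produced upstream. For the fluid (\ref{model}) we have $b=(1,1)$, $\epsilon a_1=-(\zeta\Theta,2\eta\sigma)/n$, $\bar h_s=(1+w)T$ and $hc_e^2=w(1+w)T$. Assumption (E1) holds, and
\begin{equation}
\epsilon V=\int_{r_c}^\infty\frac{\zeta\Theta^2+3\eta\sigma^2}{p\,u}\,dr-\frac{\zeta\Theta+2\eta\sigma}{(1+w)p}\bigg|_{r_c},\qquad
\Theta=-\frac{(Cu)'}{C},\qquad\sigma=\frac{uC'}{3C}-\frac{2u'}{3}.\label{NS}
\end{equation}
Every quantity here is evaluated on the perfect fluid flow.

To prove the theorem we take any sequence of accretion flows with $\epsilon\to0$. Since $J=EC\beta n/h\le J_2$, we may assume that $J\to\bar J\ge0$. The geometry near $r_c$ is the folded saddle of \cite{CKW}, and we estimate the passage through it directly.

\medskip
\noindent\emph{Step 1: two obstructions.} In an accretion flow $\psi\to0$ at $r_H$, because $p/F\le(1-\beta^2)/\beta$. So $\psi>0$ on $(r_H,r_1]$ by (\ref{decay}). A subsonic ideal flow also satisfies (\ref{m}), and for it (\ref{decay}) gives $\psi'\ge\alpha(1-c_*)A'/A$. Thus its $\psi$ tends to $-\infty$ at $r_H$. This proves the first obstruction, which is immediate when $\bar J=0$ because then $F\to0$.
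\begin{itemize}
\item[(I)] For $r_*$ close to $r_H$, the states $z(r_*)$ cannot converge to the subsonic ideal state of flux $\bar J$.
\end{itemize}
If $\bar J>0$, the states near $r_c$ lie in a compact set, and (b) gives $\int|a|^2dr\le K\epsilon$ there. Given radii $r_\epsilon\to r_c$, we can choose points of $[r_\epsilon-\sqrt\epsilon,r_\epsilon]$ where $a\to0$. Any limit of the states at these points is an equilibrium state $(n,s)$ with $s\ge s_\infty$. By (E1) we have $\bar J\le f(r_c,n)\le J_0$, and the first inequality is strict if $s>s_\infty$. As entropy increases inwards, we obtain the second obstruction.
\begin{itemize}
\item[(II)] $\bar J\le J_0$. If $\bar J=J_0$ and $r_\epsilon\to r_c$, then $s(r_\epsilon)\to s_\infty$.
\end{itemize}

\medskip
\noindent\emph{Step 2: following the subsonic branch.} Where $\beta<c$ the flow is smooth, and (\ref{first}) determines $n$, and hence $a$, as a smooth function of $(s,y,A,J^2/C^2)$. At an equilibrium state the derivatives of these functions are
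\begin{equation}
\lambda=\frac{\partial\ln n}{\partial y}=\frac{e_{yy}b}{h(c^2-\beta^2)},\qquad
H=-\frac{\partial a}{\partial y}=e_{yy}-\frac{(e_{yy}b)(e_{yy}b)^{\sf T}}{h(c^2-\beta^2)}.
\end{equation}
The symmetric matrix $H$ is positive definite when $\beta<c_e$. At $z_c$ it is positive semidefinite with kernel spanned by $b$, and $\lambda\cdot b=1$.

Suppose that $j>\bar J$ on $[r_*,\infty)$. Let $z^J$ be the subsonic ideal flow with the actual flux $J$, and put $\|a\|^2=a\cdot\Gamma(z^J)a$. For large $r$ the flow lies in a fixed small neighbourhood of $z^J$. While it stays there, $u$ is comparable to $Jr^{-2}$, and the chain rule gives $\epsilon\,da/d\tau=-H\Gamma a+O(|a|^2+\epsilon Jr^{-3})$. Hence
\begin{equation}
\epsilon\frac{d\|a\|}{d\tau}\le-K^{-1}\|a\|+K\epsilon Jr^{-3}.
\end{equation}
Now $a\to0$ at infinity, and $r^{-3}$ grows along the flow. Using (\ref{ent}) as well, we get
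\begin{equation}
|a|+(s-s_\infty)\le K\epsilon Jr^{-3}.\label{outer}
\end{equation}
Since $c_e^2-\beta^2$ is bounded away from zero, (\ref{first}) and (\ref{hexp}) give $z-z^J=O(\epsilon)$. So the flow stays in the neighbourhood down to $r_*$. The same argument applies on a finite interval where $j>\bar J$, if at its outer end $z-z^J\to0$ and $|a|+s-s_\infty=O(\epsilon)$.

If $\bar J<J_0$, we can take $r_*$ as close to $r_H$ as we wish, against (I). With (II) this proves that $J\to J_0$.

Put $x=r_c-r$, $N=\ln(n/n_0)$, $\tilde a=a-\epsilon a_1$ and $\Delta=|z-z_0|+|J-J_0|+\epsilon$. We subtract the chain rule along $z_0$ from the chain rule along $z$, and use (\ref{a1}). On bounded intervals where $z$ is close to $z_0$ and $z_0$ has $\beta<c$, the result is
\begin{equation}
\epsilon\frac{d\tilde a}{dx}=-\frac{H\Gamma\tilde a}{u}+O\big(\Delta(|\tilde a|+\epsilon)\big),\qquad
\epsilon\frac{dN}{dx}=\frac{\lambda\cdot\Gamma\tilde a}{u}+O\big(\Delta(|\tilde a|+\epsilon)\big),\label{lin}
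\end{equation}
with coefficients evaluated on $z_0$. For $r>r_c$ we know that $\Delta\to0$ and $\tilde a=O(\epsilon)$, locally uniformly. Since $H$ is positive there, the first equation gives $\tilde a=o(\epsilon)$. Dominated convergence and (\ref{outer}) then give $s-s_\infty=\epsilon s_1+o(\epsilon)$ at each $r>r_c$.

\medskip
\noindent\emph{Step 3: a scalar equation near $r_c$.} Let $D=\ln(J/J_0)+\epsilon V$. We must show that $D=o(\epsilon)$. Suppose instead that $|D|\ge\gamma\epsilon$ along a subsequence, for some small $\gamma>0$. Define
\begin{equation}
\Phi(x,N)=\ln\frac{J_0}{f},\qquad P=\frac{b\cdot\tilde a}{hc_e^2},\qquad
S=\frac{\bar h_s}{hc_e^2}\big(s-s_\infty-\epsilon s_1(r_c)\big),\qquad W=\Phi+D+S,
\end{equation}
with the coefficients of $P$ and $S$ evaluated at $z_c$. By (E2), near the origin
\begin{equation}
\Phi=g(x,N)\,N\,\big(N-N_1(x)\big),\qquad g>0,\qquad N_1(x)=\Lambda x+O(x^2),\qquad\Lambda>0.
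\end{equation}
The curve $N=N_1(x)$ is the other ideal flow of flux $J_0$. It is subsonic for $x>0$.

We work in the region $U$ given by $|x|\le d$, $|N|\le5\Lambda d$, $s-s_\infty\le d$ and $|a|\le d$. We first choose $d\ll\gamma^3$ and then take $\epsilon$ small. The constants below do not depend on $\gamma$, $d$ or $\epsilon$. In $U$ we have $\beta<c$, because $b\ne0$, so the flow is smooth there. By Step 2 it enters $U$ at $x=-d$, with $N\to0$, $\tilde a=o(\epsilon)$ and $S=O(d\epsilon)$.

At $z_c$ the matrix $H\Gamma$ is self-adjoint for the norm $\|a\|^2=a\cdot\Gamma a$. Its kernel is spanned by $\Gamma^{-1}b$, and it is positive on the orthogonal complement $\{b\cdot a=0\}$. Split $\tilde a=\tilde a_\parallel+\tilde a_\perp$ accordingly. In $U$, equation (\ref{lin}) gives
\begin{equation}
\epsilon\frac{d\|\tilde a_\perp\|}{dx}\le-K^{-1}\|\tilde a_\perp\|+Kd(\|\tilde a\|+\epsilon),\qquad
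\epsilon\Big\|\frac{d\tilde a_\parallel}{dx}\Big\|\le Kd(\|\tilde a\|+\epsilon).
\end{equation}
These inequalities preserve the bound $\|\tilde a_\perp\|\le5K^2d(\|\tilde a_\parallel\|+\epsilon)$, which holds at $x=-d$. Also $\tilde a_\parallel=(b\cdot\tilde a)\Gamma^{-1}b/(b\cdot\Gamma^{-1}b)$. The second equation of (\ref{lin}) therefore reads
\begin{equation}
\epsilon\nu\frac{dN}{dx}=P+O\big(d(|P|+\epsilon)\big),\qquad\nu=\frac{u\,b\cdot\Gamma^{-1}b}{hc_e^2}\bigg|_{z_c}>0.
\end{equation}
Inserting (\ref{hexp}) in $J=Cn\sqrt{E^2/h^2-A}$ gives $P+W=O(d(|P|+|S|+\epsilon))$. We conclude that
\begin{equation}
|P+W|+\Big|\epsilon\nu\frac{dN}{dx}+W\Big|\le Kd(|W|+|S|+\epsilon),\qquad|a|\le K(|W|+|S|+\epsilon).\label{scalar}
\end{equation}
By (\ref{ent}), $\epsilon\,dS/dx$ lies between $K^{-1}|a|^2$ and $K|a|^2$. At $x=-d$, (\ref{scalar}) gives $\Phi=-D+O(d\epsilon)$. Since $N\to0$ and $N_1<0$ there, $N(-d)$ has the sign of $-D$. Finally put $X=K_0\sqrt{\epsilon/\gamma}$, with $K_0$ a large constant.

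\medskip
\noindent\emph{Step 4: a larger flux produces too much entropy.} Suppose that $D\ge\gamma\epsilon$. Since $S$ increases, $S\ge-Kd\epsilon$. Wherever $\Phi\ge0$ we then have $W\ge\Phi+|S|+\gamma\epsilon/2$, and (\ref{scalar}) gives
\begin{equation}
-2W\le\epsilon\nu\frac{dN}{dx}\le-\frac W2,\qquad|P|\ge\frac W2.\label{down}
\end{equation}
So $N$ stays negative. For $x\ge0$ this implies $\Phi\ge gN^2$ and $\epsilon\,dN/dx\le-K^{-1}(N^2+\gamma\epsilon)$. This Riccati inequality forces the flow to leave $U$ at some $x\le X$.

By (II), $s-s_\infty\to0$ up to that point. Then (\ref{scalar}) gives $|a|\le Kd^2+o(1)<d$, so the flow leaves through $N=-5\Lambda d$. On the stretch $-5\Lambda d\le N\le-2\Lambda d$ we have $W\ge\Phi\ge K^{-1}d^2$. There (\ref{down}) gives $|a|\ge K^{-1}W$ and $dS\ge K^{-1}W|dN|$. The entropy thus grows by at least $K^{-1}d^3$, which contradicts (II).

\medskip
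\noindent\emph{Step 5: a smaller flux returns to the subsonic branch.} Suppose that $D\le-\gamma\epsilon$. Follow the flow while it stays in $U$ and $|S|\le\gamma\epsilon/4$. Wherever $\Phi\le0$, (\ref{scalar}) gives
\begin{equation}
\epsilon\nu\frac{dN}{dx}>\frac{|\Phi|}{2}+\frac{\gamma\epsilon}{4}.
\end{equation}
So $N$ stays positive. We may assume that $\gamma<2\nu\Lambda$, and then also $N\ge\gamma x/4\nu$ for $x\ge0$. If $x>0$ and $N\le\frac34N_1$, it follows that $dN/dx\ge K^{-1}\gamma x^2/\epsilon$. This exceeds $2\Lambda$ for $x\ge X/2$. Hence $N\ge\frac34N_1$ for $x\ge X$, and the flow always lies in one of the sets
\begin{equation}
\mathcal C=\big\{N\ge\max(0,\tfrac34N_1)\big\},\qquad\mathcal B=\{0\le x\le X,\ 0\le N\le N_1\}.
\end{equation}

In $\mathcal C$ we have $\Phi_N\ge K^{-1}(|x|+|N|)$, and so $|\Phi_x|\le K\Phi_N$. Thus $d\Phi/dx=\Phi_N\,(dN/dx+O(1))$. By (\ref{scalar}), $|\Phi+D|$ cannot increase in $\mathcal C$ when it exceeds $K\epsilon$, and it starts below this value. In $\mathcal B$ we have $|\Phi|\le K\epsilon/\gamma$. If the flow visits $\mathcal B$, its first visit therefore shows that $|D|\le K\epsilon/\gamma$, so $|\Phi+D|\le K\epsilon/\gamma$ at every visit.

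In all cases $|\Phi+D|\le K\epsilon/\gamma$ throughout. Consequently $|a|\le K\epsilon/\gamma$ and $|S|\le Kd\epsilon/\gamma^2<\gamma\epsilon/8$. Moreover $\Phi\to0$, which keeps $|N|<5\Lambda d$. None of the bounds we imposed is reached, and the flow arrives at $x=d$ with $N\to N_1(d)$ and $|a|+s-s_\infty=O(\epsilon)$. It is now on the subsonic branch, and $j>J_0$ at all smaller radii. Step 2 keeps it on this branch down to any $r_*>r_H$, which contradicts (I). Hence $D=o(\epsilon)$, and this is (\ref{rate}). \hfill$\square$

\section{Specific spherically symmetric metrics}

We now use the fluid (\ref{model}) with $e_0=0$, which is the viscous version of the barotropic fluid $p=w\rho$ of \cite{BJ}. Here $f=Cn_\infty\beta\,[(1-\beta^2)/A]^{(1-w)/2w}$ is largest at $\beta^2=w$. The perfect fluid rate is therefore
\begin{equation}
\dot M_0=4\pi(1+w)\rho_\infty\sqrt w\,(1-w)^{\frac{1-w}{2w}}\,\Big[CA^{-\frac{1-w}{2w}}\Big]_{r_c},\label{M0}
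\end{equation}
and (E2) asks that the bracket have a unique nondegenerate global minimum.

Viscous radiation is the case $w=1/3$ with shear viscosity only. Then $r_c$ is a photon sphere \cite{KH,CGP}. Let $R_s^2=\min(C/A)$, and let $\lambda_L^2=A^2(C/A)''/2R_s^2$ at $r_c$. These are the squares of the shadow radius and of the Lyapunov exponent of the circular light rays. The ideal flow satisfies
\begin{equation}
\beta(1-\beta^2)=\frac{2R_s^2A}{3\sqrt3\,C},\qquad\sigma=-\frac{u\beta'}{\beta},\qquad
\frac{\rho}{\rho_\infty}=\Big(\frac{1-\beta^2}{A}\Big)^2,\qquad A\beta'\big|_{r_c}=-\frac{\sqrt2}{3}\lambda_L .\label{radflow}
\end{equation}
The last relation comes from expanding the first to second order at $r_c$. For the scale invariant law $\eta\propto\rho^{3/4}$, equation (\ref{NS}) becomes
\begin{equation}
\epsilon V=\frac{\eta_\infty}{\rho_\infty}\Big[\frac{27\sqrt3}{2R_s^2}\int_{r_c}^\infty C\beta'^2\,dr-\frac{9\sqrt2}{4}\lambda_L\Big].\label{rad}
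\end{equation}

\subsection{Schwarzschild Black Hole}

For $A=1-2M/r$ and $C=r^2$, (E2) holds with $r_c=(1+3w)M/2w$. We first find the signs of the terms in (\ref{NS}). For $r>r_c$, equation (\ref{crit}) for the ideal flow shows that $n'$ has the sign of $ru^2-M/2$. Thus $ru^2=J_0^2/r^3n^2$ is strictly decreasing wherever it is at least $M/2$. It equals $M/2$ at $r_c$, so $ru^2<M/2$ and $n'<0$ for all $r>r_c$. At $r_c$ it follows that $\Theta=un'/n\le0$ and $u'<0$, and hence $\sigma>0$.

A small bulk viscosity therefore always lowers the accretion rate. For shear viscosity the two terms compete. Take $\eta=\eta_c(\rho/\rho_c)^\ell$, where $\rho_c$ is the ideal density at $r_c$. As $\ell\to\infty$ the integral in (\ref{NS}) tends to zero by dominated convergence, while the sonic term stays fixed. So $V<0$ for large $\ell$. For such a fluid and small $\epsilon$, accretion flows exist and all of them exceed the Michel rate.

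For radiation with $\eta\propto\rho^{3/4}$ we have $R_s=1/\lambda_L=3\sqrt3M$, and (\ref{rad}) gives
\begin{equation}
\dot M=32\sqrt3\,\pi M^2\rho_\infty\Big[1-\frac{\sqrt3}{2}\Big(I-\frac1{\sqrt2}\Big)\frac{\eta_\infty}{\rho_\infty M}+o(\epsilon)\Big],\qquad
I=\frac1M\int_{3M}^\infty r^2\beta'^2dr.\label{schw}
\end{equation}
The Cauchy-Schwarz inequality and $\beta(3M)=1/\sqrt3$ give $I\ge1$, so in this case the rate is reduced. The first relation in (\ref{radflow}) has the rational parametrisation
\begin{equation}
\frac{3M}{r}=1-\frac{3(2-\omega^2)}{4-\omega^3},\qquad\sqrt3\,\beta=1-\frac{3\omega(2-\omega^2)}{4-\omega^3},\qquad1<\omega\le\sqrt2,
\end{equation}
which expresses the constant as the elementary integral
\begin{equation}
I=\int_1^{\sqrt2}\frac{48\,(\omega^3-3\omega^2+2)^2}{\omega\,(\omega^3-6\omega+8)(4-\omega^3)^2}\,d\omega .
\end{equation}

\subsection{Black Holes with a Monopole or a String Cloud}

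Multiplying $C$ and $J$ by the same constant leaves (\ref{first})--(\ref{y}) unchanged. The monopole metric with zero cosmological constant is Schwarzschild with $C=(1-\eta_0^2)r^2$, where $\eta_0^2<1$ fixes the deficit solid angle. Its accretion flows are those of Schwarzschild, and their rates are multiplied by $1-\eta_0^2$.

The string cloud has $A=B=1-\alpha_s-2M/r$ and $C=r^2$, with $\alpha_s<1$. The coordinates $\tilde t=t\sqrt{1-\alpha_s}$ and $\tilde r=r/\sqrt{1-\alpha_s}$ bring it to the monopole form, with $C=(1-\alpha_s)\tilde r^2$ and mass $M(1-\alpha_s)^{-3/2}$. Both correspondences are exact for any viscosity. In (\ref{schw}), with energy and time referred to $\tilde t$, the cloud multiplies the perfect fluid rate by $(1-\alpha_s)^{-2}$ and the relative correction by $(1-\alpha_s)^{3/2}$.

\subsection{Janis-Newman-Winicour Spacetime}

With the naked singularity placed at $r=0$, this metric has
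\begin{equation}
A=\Big(\frac{r}{r+2\mu M}\Big)^{1/\mu},\qquad C=\frac{r(r+2\mu M)}{A},\qquad\mu>1 .
\end{equation}
Viscous radiation has $p+2p_\perp=\rho$ in every state. Equation (\ref{psi}) becomes
\begin{equation}
F\psi'=\frac{\rho-p}{2}\Big(\ln\frac AC\Big)'=\frac{\rho-p}{2}\,\big[2-\mu+O(r)\big]\frac{A'}{A}.
\end{equation}
If $\mu<2$, then (H) holds, and Theorem 1 gives an accretion flow for every shear viscosity.

If $\mu>2$, no steady flow reaches the singularity. Indeed, near $r=0$ we would have $\psi'\le-\alpha(1-\beta)A'/A$ for some $\alpha>0$. While $\psi\le0$ we have $\beta\le p/\rho\le c_*^2$, so $\psi$ grows inwards until it is positive. After that, $1-\beta>\psi$ gives $\psi\ge K^{-1}A^{-\alpha}$, which contradicts $\psi<1$.

The threshold $\mu=2$ is therefore sharp, and neither viscosity nor shocks can move it. It is the value at which the photon sphere disappears \cite{VE}. We do not decide the case $\mu=2$ itself.

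\subsection{Charged Dilaton Black Hole}

Here $A=1-2M/r$ and $C=r(r-r_Q)$, with $r_Q=Q^2\exp(-2\Phi_0)/M$ in terms of the charge $Q$ and the asymptotic dilaton $\Phi_0$. For $r_Q<2M$ this is a black hole, so Theorem 1 applies. The derivative of the bracket in (\ref{M0}) has the sign of
\begin{equation}
w(2r-r_Q)(r-2M)-(1-w)M(r-r_Q).
\end{equation}
This quadratic is negative at $r=2M$. It thus has exactly one root $r_c>2M$, and that root is simple. Hence (E2) holds, and (\ref{rate}), (\ref{NS}) and (\ref{M0}) give the viscous accretion rate for all $0<w<1$ and all subextremal charges.

\section{Discussion}

We have extended the formalism of \cite{BJ} to causal viscous fluids and replaced its local critical point conditions by a global existence theorem. Two facts make this possible without knowing where the sonic points are. The second law controls the flow near infinity. Near the horizon, the identity (\ref{psi}) prevents a fast flow from slowing down, whatever the relaxation law. For small viscosity the rate is fixed to first order by two obstructions: a larger flux produces too much entropy, and a smaller one falls back to the subsonic branch. The resulting formula (\ref{NS}) does not contain the parameters $w_1,w_2$ that set the relaxation times, and it can serve as an analytic test for viscous codes.

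The results have limits. We have not proved that the flow is unique, stable or free of shocks, although Theorem 2 holds without these properties. Our fluids obey an exact second law and agree with Israel-Stewart theory near equilibrium, but the truncated Israel-Stewart equations are not covered far from equilibrium. The theorems also exclude heat conduction, self-gravity, a cosmological constant, and the equations of state $w\le0$ and $w=1$. Heat conduction is the natural next problem, since it adds a second wave speed and with it a second family of sonic points.

\end{document}
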